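# Resolving the phase of $y_b$ with kinematic shapes near the $b\bar b$ threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** To our knowledge, the best projected collider bound on the CP phase $\phi_b$ of the bottom-quark Yukawa coupling uses the $y_by_t$ interference in $b\bar bh$ production at FCC-hh. That interference is only 1.6% of the selected events. We show that it is 40% of the rate in the decay $h\to b\bar bg$ when $m_{bb}<25$ GeV. We give the $m_{bb}$ spectrum in closed form with the full bottom mass. At FCC-ee the interference has a significance of $64\sqrt\epsilon\,\sigma$, where $\epsilon$ is an effective efficiency. The values of $\epsilon$ implied by published inclusive Higgs studies give $19$–$27\sigma$, compared with $10.4\sigma$ at FCC-hh. The combined 68% interval on $\phi_b$ then shrinks from $\pm15^\circ$ to between $\pm11^\circ$ and $\pm12^\circ$. With a 1% systematic error on the background, the significance is $16$–$22\sigma$, compared with $1.8\sigma$. These are leading-order, parton-level projections, and $\epsilon$ is an assumed input.

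## 1 Introduction

The decay $h\to b\bar b$ will fix the modulus of $y_b$ to a fraction of a percent at future colliders. The phase is much harder to reach. A chiral rotation moves it into the quark mass, so its effects vanish with $m_b$ [1]. In practice one needs an interference between the Yukawa amplitude and another amplitude in which the mass flips the quark chirality.

Grojean, Paul and Qian [2] isolated such a term, proportional to $y_by_t$, in $pp\to b\bar bh\to b\bar b\gamma\gamma$. Their boosted decision tree gives $3.33\sigma$ for the $y_b^2$ term at HL-LHC. At FCC-hh it gives $63.7\sigma$ for $y_b^2$ and $10.4\sigma$ for the interference. In their combined fit the modulus remains controlled by $h\to b\bar b$. The gain from $b\bar bh$ is a 15% tighter bound on the phase, and the phase is therefore our main target.

Later work has considered other final states with a Higgs boson and $b$ jets [3, 4]. Spin correlations of $b$ baryons would give a direct CP test, but they require more Higgs bosons than the planned $e^+e^-$ colliders will produce [5].

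The closest earlier work is that of Bi, Chai, Gao, Liu and Zhang [6]. They proposed using the interference in $h\to b\bar bg$, and they observed that it favours collinear $b$ jets. Their analytic rate is of first order in $m_b$. Their analysis of resolved jets gives $\delta\cos\phi_b\simeq0.17$, or about $6\sigma$ on the interference. Doubling the luminosity to match the present FCC-ee plan would give about $8\sigma$, still below the FCC-hh result.

We build on their proposal and address three questions:

- How large is the interference when the $b\bar b$ pair is followed down to threshold, where $m_b$ cannot be expanded?
- How much information on $\phi_b$ does this region contain, and how much of it survives coarse binning and systematic errors?
- Can a Higgs factory improve on the full FCC projection of Ref. [2], and can it do so without fixing the other Higgs couplings?

In section 2 we set the hadron-collider benchmark and give the decay rate. In section 3 we show that the two amplitudes become fully coherent near threshold and derive the mass spectrum. Section 4 contains the FCC-ee projection and its uncertainties, and section 5 turns it into bounds on the coupling. The traces and the numerical integrals are in the appendices. No simulation is used, and every number can be reproduced from the formulae and the quoted inputs.

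## 2 Probing the $y_by_t$ interference at future colliders

### 2.1 Prospects at hadron colliders

At FCC-hh with $30\ \mathrm{ab}^{-1}$, the $y_by_t$ category of Ref. [2] contains 431,982 events, to which the interference contributes $-6{,}815$. Thus

$$
\mathcal Z=\frac{6{,}815}{\sqrt{431{,}982}}=10.4,\qquad \frac{6{,}815}{431{,}982}=1.6\%. \tag{2.1}
$$

The small fraction makes the measurement fragile. A 1% uncertainty on the diphoton continuum lowers the significance to $1.8\sigma$ [2]. A better probe needs a larger interference fraction as well as enough events.

### 2.2 The decay $h\to b\bar bg$ with a massive bottom quark

We use

$$
\mathcal L\supset-y\,h\,\bar b\,(\cos\phi_b+i\gamma_5\sin\phi_b)\,b+\frac C4\,h\,G^a_{\mu\nu}G^{a\,\mu\nu}. \tag{2.2}
$$

In the Standard Model (SM), $y=\overline m_b/v$, $\phi_b=0$, and the top loop gives $C=\alpha_s/(3\pi v)$. As in Ref. [2], we take the top-loop coupling to be CP even.

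For $h\to b(p_1)\,\bar b(p_2)\,g(k)$ we define

$$
x=\frac{m_{bb}^2}{m_h^2},\quad z=\frac{p_1\cdot k}{(p_1+p_2)\cdot k},\quad u=z(1-z),\quad \mu=\frac{m_b^2}{m_h^2},\quad r=\frac{Cm_h}{2y}. \tag{2.3}
$$

The momentum of either quark transverse to the gluon direction, in the Higgs rest frame, satisfies $p_\perp^2=m_h^2(ux-\mu)$. The physical region is therefore $ux\ge\mu$.

Let $N_b$ be the number of $h\to b\bar b$ decays and $\bar\alpha=\alpha_sC_F/2\pi$. The calculation in appendix A gives

$$
\frac{dN}{dx\,dz}=\bar\alpha N_b\,(1-x)\,\big[B+D\cos\phi_b+T\big], \tag{2.4}
$$

where

$$
\begin{aligned}
B&=\frac1u+\frac{2(1-4\mu\cos^2\phi_b)(ux-\mu)}{u^2(1-x)^2},\\
D&=\frac{2r\sqrt\mu}{ux}\,\big[1-x+4(ux-\mu)\big],\\
T&=\frac{r^2(1-x)^2}{x}\Big(1-2u+\frac{2\mu}{x}\Big).
\end{aligned}\tag{2.5}
$$

These are the $y_b^2$, $y_by_t$ and $y_t^2$ contributions. Through first order in $m_b$ they agree with Eqs. (9)–(12) of Ref. [6]. The massive amplitudes themselves are standard ingredients of Higgs width calculations [7–10]. Our contribution is their use near threshold and the resulting bound.

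The Born widths are $\Gamma_{b\bar b}=3y^2m_h/8\pi$ and $\Gamma_{gg}=C^2m_h^3/8\pi$. Hence

$$
r^2=\frac34\,\frac{\Gamma_{gg}}{\Gamma_{b\bar b}}. \tag{2.6}
$$

We evaluate this ratio with the SM branching fractions, 8.19% and 58.2% [11]. This plays the role of the inclusive $k$-factors in Ref. [2]. We also take $m_h=125$ GeV, $m_b=4.58$ GeV as in Ref. [2], and $\alpha_s(m_h/4)=0.14$. The resulting parameters are

$$
r^2=0.1055,\qquad \mu=1.3425\times10^{-3},\qquad \bar\alpha=0.0297. \tag{2.7}
$$

## 3 Exploring the kinematic distributions near threshold

### 3.1 Coherence of the two amplitudes

Introduce

$$
\rho=r\sqrt\mu\;\frac{1-x}{x}. \tag{3.1}
$$

Substituting $ux-\mu=\mu\,p_\perp^2/m_b^2$ into Eq. (2.5) gives the exact identity

$$
\begin{aligned}
u\,[B+D\cos\phi_b+T]={}&\big|e^{i\phi_b}+\rho\big|^2\\
&+\frac{p_\perp^2}{m_b^2}\left[(1-2u)\rho^2+\frac{8\mu\rho\cos\phi_b}{1-x}+\frac{2\mu(1-4\mu\cos^2\phi_b)}{u(1-x)^2}\right].
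\end{aligned}\tag{3.2}
$$

At $p_\perp=0$ the rate is a perfect square. All three momenta then lie on one axis, and angular momentum conservation allows a single quark spin state for each gluon helicity. Both amplitudes feed that state, so they are fully coherent.

Their relative size is $\rho$. It equals 2.2 at threshold and falls to 1 at $m_{bb}=13.6$ GeV. The two amplitudes are thus comparable in the region where they are coherent, because the gluon propagator compensates for the chirality flip. The same mechanism operates for a bound pair in $h\to\Upsilon\gamma$ [12]. Here it acts on the open-flavour continuum, with a rate of order one percent of $h\to b\bar b$.

For independent Poisson counts, the Fisher information on $\cos\phi_b$ at the SM point is

$$
\mathcal Z_{\rm max}^2=\bar\alpha N_b\int dx\,dz\,(1-x)\,\frac{D^2}{B+D+T}. \tag{3.3}
$$

Here we drop the $\cos^2\phi_b$ dependence of $B$, which changes the slope by less than 1% in each bin used below. By the Cauchy–Schwarz inequality, no binning of the same events gives a larger value.

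For $x\ll1$ the mass integral is elementary. Set $t=ux/\mu$ and $\eta=r/\sqrt\mu=8.86$, so that $\rho\simeq\eta u/t$. Equation (3.2) then gives, for $x<x_{\max}$,

$$
\mathcal Z_{\rm max}^2\simeq4r^2\bar\alpha N_b\int dz\,j(u),\qquad
j=\int_1^{ux_{\max}/\mu}\frac{dt}{t^2+pt+q}
=\frac1\Delta\left[\ln\frac{2t+p-\Delta}{2t+p+\Delta}\right]_1^{ux_{\max}/\mu}, \tag{3.4}
$$

with

$$
p=2\eta u+\eta^2u^2(1-2u),\qquad q=2\eta^2u^3,\qquad \Delta=\sqrt{p^2-4q}.
$$

The integrand falls as $t^{-2}$ at large $t=1+p_\perp^2/m_b^2$. Most of the information therefore lies at $p_\perp$ below a few times $m_b$. This favours counting two $B$ hadrons on the same side of the Higgs decay, whether or not they form separate jets.

### 3.2 The invariant-mass spectrum

We require $0.1<z<0.9$. In the Higgs rest frame the quark energy is $\tfrac12m_h[x+z(1-x)]$, so this cut keeps both quarks above 7 GeV.

The allowed range is $|1-2z|<\zeta$, with

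$$
\zeta=\min(\beta,\,0.8),\qquad \beta=\sqrt{1-4\mu/x},\qquad L=\ln\frac{1+\zeta}{1-\zeta}.
$$

Over this range,

$$
\int dz=\zeta,\quad \int u\,dz=\frac{\zeta(3-\zeta^2)}{12},\quad \int\frac{dz}{u}=2L,\quad \int\frac{dz}{u^2}=4L+\frac{8\zeta}{1-\zeta^2}.
$$

Integrating Eq. (2.4) gives

$$
\frac{dN}{dx}=\bar\alpha N_b\,(1-x)\,\big[\bar B+\bar D\cos\phi_b+\bar T\big], \tag{3.5}
$$

where

$$
\begin{aligned}
\bar B&=2L+\frac{4(1-4\mu\cos^2\phi_b)}{(1-x)^2}\left[(x-2\mu)L-\frac{4\mu\zeta}{1-\zeta^2}\right],\\
\bar D&=\frac{4r\sqrt\mu}{x}\,\big[(1-x-4\mu)L+2\zeta x\big],\\
\bar T&=\frac{r^2(1-x)^2\,\zeta}{x}\left[\frac{3+\zeta^2}{6}+\frac{2\mu}{x}\right].
\end{aligned}\tag{3.6}
$$

These expressions contain no small-mass or collinear approximation. All our projections are based on them.

## 4 The $b\bar bg$ channel at future lepton colliders

### 4.1 Prospects at FCC-ee

The FCC-ee runs at 240 and 365 GeV will produce $2.73\times10^6$ Higgs bosons [13]. This gives $N_b=1.59\times10^6$ and $\bar\alpha N_b=4.715\times10^4$. Table 1 lists the yields in three wide mass bins, evaluated in appendix B.

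| $m_{bb}$ [GeV] | $B_i$ ($y_b^2$) | $D_i$ ($y_by_t$) | $T_i$ ($y_t^2$) | total $N_i$ | $D_i/N_i$ | $D_i/\sqrt{N_i}$ |
|---|---|---|---|---|---|---|
| 9.2–15.3 | 1,410 | 3,190 | 2,470 | 7,070 | 45% | 38.0 |
| 15.3–24.7 | 5,050 | 4,560 | 2,560 | 12,170 | 37% | 41.4 |
| 24.7–41.7 | 16,090 | 4,710 | 2,200 | 23,000 | 20% | 31.0 |

*Table 1. SM yields of $h\to b\bar bg$ at FCC-ee for $0.1<z<0.9$, before detector effects.*

Adding the bins in quadrature gives $\mathcal Z=64.1$. The unbinned two-dimensional approximation (3.4) gives 67 in the same region, so little is lost by binning.

Even a single count is enough for most of the gain. The first two bins together contain about 19,240 events, of which 7,750 come from the interference. This is a fraction of 40% and gives $\mathcal Z=55.9$. The method therefore does not rely on a fine mass resolution.

The experimental signature is two $B$ hadrons recoiling against a gluon jet with no $b$ tag. Backgrounds include misidentified two-body $h\to b\bar b$ decays, $h\to4b$, $h\to ZZ^*$, and continuum events with gluon splitting. We have not simulated them.

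Suppose a selection keeps a fraction $e$ of each bin and adds $\xi$ background events per retained event. Then

$$
\mathcal Z=64.1\,\sqrt\epsilon,\qquad \epsilon=\frac{e}{1+\xi}. \tag{4.1}
$$

This exceeds the FCC-hh value in Eq. (2.1) whenever $\epsilon>2.7\%$.

Two comparisons indicate a plausible range for $\epsilon$:

- **Inclusive analyses.** A relative precision $\delta$ on a channel with $N$ produced events corresponds to $\epsilon=1/(N\delta^2)$. The projected FCC-ee precisions at 240 GeV are 0.8% for $h\to gg$ and 0.21% for $h\to b\bar b$ [14]. With $2.2\times10^6$ $Zh$ events, they imply $\epsilon=0.09$ and $0.18$, including all backgrounds to those channels.
- **Selection and tagging.** The preselection of Ref. [13] retains 24% of all $h\to gg$ events at 240 GeV in the $\ell\ell$ and $\nu\bar\nu$ channels alone. SLD tagged resolved $b$ jets from gluon splitting with 67% efficiency [15]. The product $0.24\times0.67^2=0.11$ is an estimate of $e$ that uses no hadronic $Z$ decays.

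We take $\epsilon=0.09$ and $0.18$ as benchmarks, giving $\mathcal Z=19$ and $27$. They are assumptions about an analysis that has yet to be performed.

The comparison with the $8\sigma$ obtained by rescaling Ref. [6] also needs care. That study includes detector smearing and backgrounds. It omits the neutrino channel, requires jet energies above 15 GeV, and imposes a jet separation that removes most of our first bin. Some of our gain comes from recovering those events, and some from our normalization and assumed efficiency.

### 4.2 Discussion of theoretical and systematic uncertainties

Following the prescription of Ref. [2], we add a fractional uncertainty $s$ on the background in quadrature with the statistical error. We use the single count with $m_{bb}<24.7$ GeV and treat every non-interference event as background. For $\xi=0$, table 1 gives

$$
\frac1{\mathcal Z^2}=\frac{N}{\epsilon D^2}+s^2\Big(\frac{B+T}{D}\Big)^2=\frac{3.20\times10^{-4}}{\epsilon}+(1.48\,s)^2, \tag{4.2}
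$$

where $N$, $B$, $D$ and $T$ now denote sums over the first two bins.

| systematics | $b\bar bh$ at FCC-hh [2] | FCC-ee, $\epsilon=0.09$ | FCC-ee, $\epsilon=0.18$ |
|---|---|---|---|
| 0% | 10.4 | 16.8 | 23.7 |
| 0.5% | 3.44 | 16.6 | 23.4 |
| 1% | 1.80 | 16.3 | 22.4 |
| 5% | 0.36 | 10.5 | 11.7 |

*Table 2. Significance of the $y_by_t$ interference. The FCC-ee columns use a single counting region.*

With a 5% systematic error, the decay performs as well as the FCC-hh analysis does with none. If the additional background is as large as the retained sample ($\xi=1$), the factor 1.48 becomes 3.96. The 5% entries are then still above $4.8\sigma$.

Three theoretical effects deserve comment:

- **Normalization.** Using the unimproved values $r=0.27$ and $\alpha_s(m_h)=0.113$ in Eq. (3.4) lowers $\mathcal Z$ by about 20%. The lower benchmark then gives $15\sigma$.
- **The bottom loop.** Its contribution to the $hgg$ vertex is of higher order here. We can estimate it with the on-shell rescalings of Ref. [2], quoted in section 5.2. They replace $D_i$ in the slope by $1.07D_i-0.12T_i$, a change of less than 3% in each bin.
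- **Higher orders and hadronization.** These are not calculated here. The first bin contains the open-flavour threshold, so only its integral should be compared with data. To reach the statistical limit, the yield below 25 GeV must be predicted to about 2%. That accuracy requires higher-order and resummed calculations.

The FCC-hh projection also leaves out its present theory errors, which are 20–50% [2, 16]. It needs its selected yield to be known to about 0.15%.

## 5 Constraints on the effective rescaling of $y_b$

### 5.1 Constraints on a real Yukawa coupling

Reversing the sign of $y_b$ shifts each bin of table 1 by $2D_i$. With SM data, this gives a separation of $2\mathcal Z=38$–$54\sigma$ for our benchmarks. The corresponding $b\bar bh$ result at FCC-hh is about $19\sigma$ [2].

For the modulus we have only an elementary improvement. The confusion matrices $N_{ij}$ of Ref. [2] define five disjoint categories, while its quoted $y_b^2$ significance uses only one. Combining all five, under the same assumptions, gives

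$$
\mathcal Z_{y_b^2}^2=\sum_j\frac{N_{1j}^2}{\sum_iN_{ij}}=
\begin{cases}
11.09+1.11+1.28+1.63+0.35 & \text{HL-LHC},\\
4053+529+450+234+10 & \text{FCC-hh}.
\end{cases}\tag{5.1}
$$

The significance rises from $3.33\sigma$ to $3.93\sigma$ at HL-LHC, and from $63.7\sigma$ to $72.6\sigma$ at FCC-hh. The same step raises the FCC-hh interference only from $10.4\sigma$ to $10.8\sigma$, so it does not affect the comparisons above.

### 5.2 Constraints on the CP-violating phase

Write the rescaling of the Yukawa coupling as $\kappa_b+i\tilde\kappa_b=e^{i\phi_b}$, with the modulus fixed by $h\to b\bar b$. Let $\delta=1-\cos\phi_b$. Near the SM, each measurement considered here contributes $\mathcal Z^2\delta^2$ to $\chi^2$. For a flat prior, the posterior is therefore proportional to $\exp(-\mathcal Z^2\phi_b^4/8)$.

The equation $\int_0^{w_0}e^{-w^4}dw=0.683\,\Gamma(5/4)$ has the solution $w_0=0.639$. The 68% interval is then

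$$
|\phi_b|<\frac{8^{1/4}\,w_0}{\sqrt{\mathcal Z}}=\frac{61.6^\circ}{\sqrt{\mathcal Z}}. \tag{5.2}
$$

We first reconstruct the FCC fit of Ref. [2] from its inputs:

- The $hgg$ rate scales as $1+0.12\,\delta$ and has an error of 0.98%. This gives $\mathcal Z=12.2$.
- The $h\gamma\gamma$ rate scales as $1-0.008\,\delta$ and has an error of 0.58%. This gives $\mathcal Z=1.4$.
- The $b\bar bh$ interference scales as $1.05\kappa_b-0.05\kappa_b^2-0.06\tilde\kappa_b^2\simeq1-1.07\,\delta$. The two categories used there give $\mathcal Z=11.1$ and $2.0$.

Adding $b\bar bh$ reduces the interval by 14%, in agreement with the gain of about 15% reported in Ref. [2]. Table 3 shows the effect of the decay spectrum.

| input | $\mathcal Z$ | 68% interval on $\phi_b$ |
|---|---|---|
| fit of Ref. [2] without $b\bar bh$ | 12.3 | $\pm17.6^\circ$ |
| full fit of Ref. [2] | 16.7 | $\pm15.1^\circ$ |
| $h\to b\bar bg$ alone, $\epsilon=0.09$ | 19.2 | $\pm14.1^\circ$ |
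| $h\to b\bar bg$ alone, $\epsilon=0.18$ | 27.2 | $\pm11.8^\circ$ |
| combination, $\epsilon=0.09$ | 25.5 | $\pm12.2^\circ$ |
| combination, $\epsilon=0.18$ | 31.9 | $\pm10.9^\circ$ |
| combination, ideal limit $\epsilon=1$ | 66.2 | $\pm7.6^\circ$ |

*Table 3. Bounds on the phase with all other couplings fixed. The first two rows are our reconstruction of Ref. [2]. The $b\bar bh$ and $b\bar bg$ inputs carry statistical errors only.*

The decay alone is stronger than the full fit of Ref. [2] for $\epsilon>7\%$.

The decay measurement also works when the other couplings are free. Let $n_b$ and $n_g$ be the inclusive $h\to b\bar b$ and $h\to gg$ event rates divided by their SM values. For $C>0$, Eqs. (2.4) and (2.6) give

$$
N_i=n_bB_i+\sqrt{n_bn_g}\,D_i\cos\phi_b+n_gT_i. \tag{5.3}
$$

The production cross section, the total width, and the magnitudes of $y$ and $C$ enter only through these two measured rates. For the single counting region, their errors of 0.21% and 0.8% contribute

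$$
\delta\cos\phi_b=\frac{B+D/2}{D}\,(0.0021)\ \oplus\ \frac{T+D/2}{D}\,(0.008)=0.010. \tag{5.4}
$$

This is much smaller than the statistical error of $0.04$–$0.06$.

The distinction matters because new coloured particles can change $C$, which removes the $hgg$ constraint from table 3. Let $C$ float and include a 1% systematic error. Equations (4.2) and (5.4) then give $\mathcal Z=16$–$22$, or an interval between $\pm13^\circ$ and $\pm15^\circ$. Under the same conditions $b\bar bh$ gives $\mathcal Z\simeq2$, and its interval is wider than $\pm40^\circ$.

Both probes are even in $\phi_b$, so neither determines the sign of the phase.

### 5.3 Bounds from EDM

The ACME limit on the electron electric dipole moment [17] corresponds to $|\tilde\kappa_b|<0.26$ at 90% confidence, as quoted in Ref. [4]. Rescaling to the JILA limit [18] gives about 0.1, which is stronger than the collider bounds in table 3. However, it assumes a SM electron Yukawa coupling and no cancellation against other sources of CP violation. The decay spectrum needs neither of these assumptions.

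## 6 Summary

The $y_by_t$ interference is a small correction in $b\bar bh$ production, but it is a large part of the decay $h\to b\bar bg$ near the $b\bar b$ threshold. Our findings are:

- At leading order, the Yukawa and top-loop amplitudes are fully coherent at $p_\perp=0$, and they are equal in size at $m_{bb}\simeq14$ GeV. The interference is 40% of the selected rate below 25 GeV, about 25 times its fraction in the FCC-hh analysis.
- Three mass bins at FCC-ee give $64\sqrt\epsilon\,\sigma$. This exceeds the FCC-hh significance for any effective efficiency above 2.7%.
- For $\epsilon=0.09$–$0.18$, the combined bound improves from $\pm15^\circ$ to between $\pm11^\circ$ and $\pm12^\circ$. With a 1% systematic error and a free $hgg$ coupling, the decay gives an interval about three times narrower than $b\bar bh$ does.
- The modulus gains only from the fuller use of the existing categories in Eq. (5.1), and $h\to b\bar b$ remains its best probe.

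The leading-order spectrum is derived in full. Turning the projection into a measurement still requires a detector study of nearby $B$-hadron pairs and a higher-order prediction of their rate.

## A Derivation of the decay rate

Write $m=m_b$, $K=p_1+p_2$, $s_i=2p_i\cdot k$, and $\sigma=s_1+s_2=m_h^2(1-x)$. Choose two real polarization vectors with $\varepsilon^2=-1$ and $\varepsilon\cdot k=\varepsilon\cdot K=0$. Then $p_2\cdot\varepsilon=-p_1\cdot\varepsilon$.

In the rest frame of $K$, let $\theta$ be the angle between the quark and the gluon. Since $z=(1-\beta\cos\theta)/2$,

$$
\sum_\varepsilon(p_1\cdot\varepsilon)^2=\tfrac14K^2\beta^2\sin^2\theta=uK^2-m^2=p_\perp^2. \tag{A.1}
$$

Let $\Gamma=\cos\phi_b+i\gamma_5\sin\phi_b$, and take the quark–gluon vertex to be $ig\gamma^\mu T^a$. After using the Dirac equation, the two Yukawa diagrams and the effective-vertex diagram give

$$
\mathcal M_y=gyT^a\,\bar u\,\Gamma X\,v,\qquad
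\mathcal M_C=-gCT^a\,\frac{\sigma}{2K^2}\,\bar u\not{\varepsilon}\,v, \tag{A.2}
$$

where

$$
X=E+w\not{\varepsilon}\not{k},\qquad E=2w\,p_1\cdot\varepsilon,\qquad w=\frac1{s_1}+\frac1{s_2}=\frac1{u\sigma}.
$$

**The Yukawa term.** Let $\bar X=E+w\not{k}\not{\varepsilon}$. We use $X\bar X=E^2$ and $\Gamma(\not{p}_1+m)\Gamma=\not{p}_1+m\Gamma^2$, together with

$$
\mathrm{Tr}[\not{p}_1X\not{p}_2\bar X]=4E^2\,p_1\cdot p_2+2E^2\sigma+2w^2s_1s_2.
$$

The mass term adds $-4m^2E^2\cos2\phi_b$. Summing over polarizations gives

$$
t_1\equiv\sum_\varepsilon\mathrm{Tr}\big[(\not{p}_1+m)\Gamma X(\not{p}_2-m)\bar X\Gamma\big]
=8w^2p_\perp^2\,(m_h^2-4m^2\cos^2\phi_b)+\frac4u. \tag{A.3}
$$

**The interference.** Only terms linear in $m$ survive. Those containing $\gamma_5$ vanish, because they contain either fewer than four gamma matrices or a repeated $\varepsilon$. For each polarization, the $E$ term of $X$ gives $-16mw(p_1\cdot\varepsilon)^2\cos\phi_b$, and the other term gives $-2mw\sigma\cos\phi_b$. Hence

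$$
t_2\equiv\sum_\varepsilon\mathrm{Tr}\big[(\not{p}_1+m)\Gamma X(\not{p}_2-m)\not{\varepsilon}\big]
=-4mw\,(\sigma+4p_\perp^2)\cos\phi_b. \tag{A.4}
$$

**The effective-vertex term.** Directly,

$$
t_3\equiv\sum_\varepsilon\mathrm{Tr}\big[(\not{p}_1+m)\not{\varepsilon}(\not{p}_2-m)\not{\varepsilon}\big]=4K^2-8p_\perp^2. \tag{A.5}
$$

With the colour factor $3C_F$, the sum is

$$
\sum|\mathcal M|^2=3C_Fg^2\left[y^2t_1-\frac{yC\sigma}{K^2}\,t_2+\frac{C^2\sigma^2}{4K^4}\,t_3\right]
=12C_Fg^2y^2\,[B+D\cos\phi_b+T]. \tag{A.6}
$$

The three-body phase space gives

$$
d\Gamma=\frac{m_h(1-x)}{256\pi^3}\sum|\mathcal M|^2\,dx\,dz.
$$

Dividing by $3y^2m_h/8\pi$ yields Eq. (2.4). As a check, the $T$ term at small $x$ equals the $h\to gg$ rate times twice the massive $g\to b\bar b$ splitting probability.

## B Evaluation of the event numbers

Set $x=2\mu(1+\cosh\ell)$. Then $\beta=\tanh(\ell/2)$ and $(1-x)\,dx=W\,d\ell$, with $W=x\beta(1-x)$. We use the grid $\ell_n=\tfrac n2\ln3$. The cut on $z$ becomes active exactly at $n=4$, and all integrands vanish at $n=0$.

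| $n$ | $m_{bb}$ [GeV] | $10^3\,W\bar B$ | $10^3\,W\bar D$ | $10^3\,W\bar T$ |
|---|---|---|---|---|
| 1 | 9.5 | 1.69 | 6.93 | 7.26 |
| 2 | 10.6 | 7.83 | 25.80 | 23.66 |
| 3 | 12.4 | 22.06 | 52.22 | 39.77 |
| 4 | 15.3 | 52.38 | 81.64 | 50.76 |
| 5 | 19.2 | 92.33 | 88.74 | 49.72 |
| 6 | 24.7 | 163.0 | 91.84 | 46.98 |
| 7 | 32.0 | 291.4 | 91.48 | 42.73 |
| 8 | 41.7 | 535.1 | 87.43 | 36.43 |

*Table 4. The integrands of Eq. (3.5) at $\phi_b=0$.*

Applying Simpson's rule to $n=0$–$4$, $4$–$6$ and $6$–$8$, and multiplying by $\bar\alpha N_b$, gives table 1.

We check the quadrature in two ways. First, in the second bin $\zeta=0.8$ is constant, and the exact integral is

$$
\int(1-x)\bar D\,dx=4r\sqrt\mu\,\Big[L(1-4\mu)\ln x+\big(2\zeta-L(2-4\mu)\big)x+\tfrac12(L-2\zeta)x^2\Big]_{0.01492}^{0.03898}=0.0968.
$$

Simpson's rule also gives 0.0968.

Second, Eq. (3.4) with $x_{\max}=0.1114$ gives $j=0.413,\ 0.313,\ 0.264,\ 0.242,\ 0.235$ at $z=0.1,\ 0.2,\ 0.3,\ 0.4,\ 0.5$. By the symmetry $z\to1-z$, these values give $\int j\,dz=0.226$ and $\mathcal Z_{\rm max}\simeq67$, as quoted in section 4.1.
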